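\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Qbar}{\bar{\mathbf Q}}
\newcommand{\Zbar}{\bar{\mathbf Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfM}{\mathbf M}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\x}{\times}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
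\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\pMX}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\N}{N}

\title[Primes dividing anticyclotomic $L$-values]{Primes dividing anticyclotomic $L$-values of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the central $L$-values of a Hilbert modular form twisted by anticyclotomic characters of $\fp$-power conductor, when the root number is $+1$. The theorems of Vatsal, Chida--Hsieh and Hung treat these values modulo one prime $\ell$ at a time. We bound their greatest common divisor at all primes $\ell\neq p$ simultaneously. The weight is any even weight, the level and the tame character are arbitrary, and nothing is assumed about residual Galois representations. When $\fp$ has degree one, it follows that the primes dividing at least one non-zero $L$-value of the tower have density zero. This is an analogue of a theorem of Horie on class numbers.
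\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Washington \cite{Was} proved that for a fixed prime $\ell\ne p$, the $\ell$-part of the class number is bounded in the cyclotomic $\Z_p$-extension of an abelian number field. Horie \cite{Hor} later controlled all $\ell$ together, and showed that the $\ell$-class group of the whole tower is trivial for a set of primes $\ell$ of density one. For anticyclotomic twists of modular forms, the counterpart of Washington's theorem is due to Vatsal \cite{Vat02,Vat03} in weight two, to Chida and Hsieh \cite{CH} in higher weight, and to Hung \cite{Hung} for Hilbert modular forms. The aim of this article is to prove the counterpart of Horie's theorem.

We first fix some notation. Let $F$ be a totally real field and let $K/F$ be a CM quadratic extension with quadratic character $\eta$. Let $f$ be a Hilbert newform over $F$ with trivial central character and even weights $k_\sigma\geq2$, and let $\pi$ be the unitary automorphic representation it generates. We assume that $f$ has no complex multiplication by $K$, that is,
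\[\pi\not\simeq\pi\otimes\eta.\]
Fix a CM type of $K$. We call a character $\chi$ of $K^\x\A_F^\x\backslash\A_K^\x$ \emph{critical} if its archimedean components are $z\mapsto (z/\bar z)^{m_\sigma}$ with $|m_\sigma|<k_\sigma/2$. Let $L(f/K,\chi)$ be the finite part of $L(\frac12,\pi_K\otimes\chi)$. By Shimura \cite{Shi}, there is a period $\Omega\in\C^\x$, the Petersson norm of $f$ times a power of $2\pi i$, such that
\[\Lalg(\chi):=L(f/K,\chi)/\Omega\in\Qbar\quad\text{for every critical }\chi.\]
The theorems below are insensitive to multiplying $\Omega$ by an element of $\Qbar^\x$.

Let $\fp$ be a prime of $F$ above a rational prime $p$. Let $\Gamma^-\simeq\Z_p^{[F_\fp:\Q_p]}$ be the maximal torsion-free quotient of the Galois group of the tower of ring class fields of $K$ of $\fp$-power conductor. Write $\fX_n$ for the set of characters of $\Gamma^-$ of conductor $\fp^n$, and $\fX_{\leq n}$ for the group of those of conductor dividing $\fp^n$. Fix a critical character $\chi_0$, of any conductor, such that
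\begin{equation}\tag{sgn}\label{sgn}
\prod_{v\neq\fp}\epsilon(\tfrac12,\pi_{K_v}\otimes\chi_{0,v})=+1.
\end{equation}
The product includes the archimedean places. It is the root number of $\pi_K\otimes\chi_0\nu$ for $\nu\in\fX_n$ and $n$ large.

Our first theorem bounds the greatest common divisor of the $L$-values of a given conductor.

\begin{thmA}\label{T:A}
For every $t\geq1$ there are positive integers $n_0$ and $M$ with the following property. For every $n\geq n_0$, every $\nu\in\fX_n$ and every prime $\lambda\nmid p$ of $\Qbar$,
\[-\ord_\lambda M\ \leq\ \min_{\nu'\in\fX_{\leq n-t}}\ord_\lambda\Lalg(\chi_0\nu\nu')\ \leq\ \ord_\lambda M.\]
\end{thmA}

The essential point is that $n_0$ and $M$ do not depend on $\lambda$. When $\fp$ has degree one, we can pass from the minimum to individual values. For a prime $\ell\neq p$, put
\[e(\ell)=\ord_p(\ell^{2(p-1)}-1).\]
This integer measures how far $\ell$ splits in $\Q(\mu_{p^\infty})$.

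\begin{thmA}\label{T:B}
Suppose that $F_\fp=\Q_p$.
\begin{enumerate}
\item For every $s\geq1$ there are positive integers $n_0$ and $M$ such that for all $n\geq n_0$ and $\nu\in\fX_n$, we have $\Lalg(\chi_0\nu)\neq0$ and
\[|\ord_\lambda\Lalg(\chi_0\nu)|\leq\ord_\lambda M\]
at every prime $\lambda$ whose residue characteristic $\ell\neq p$ satisfies $e(\ell)\leq s$.
\item There are positive integers $n_0$ and $M$ such that for all $n\geq n_0$, all $\nu\in\fX_n$ and all primes $\ell\nmid M$, the number $\Lalg(\chi_0\nu)$ is a unit at some prime above $\ell$.
\end{enumerate}
\end{thmA}

\begin{remark}
\begin{enumerate}
\item Let $F=\Q$. Under their hypotheses on the level $N$, Chida and Hsieh \cite[Theorems D and 5.9]{CH} consider one prime $\lambda\mid\ell$ such that $\ell\nmid pND_K$, $\ell>k-2$ and $\bar\rho_{f,\lambda}$ is absolutely irreducible. They prove that the normalized $L$-value is a $\lambda$-adic unit once the conductor exceeds a bound depending on $\lambda$. Their period agrees with $\Omega$ up to a $\lambda$-adic unit for almost all $\ell$. So Theorem \ref{T:B}, together with their theorem for the finitely many remaining $\ell$, shows that the bound can be taken to depend on $e(\ell)$ only.
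\item Theorem \ref{T:B} also bounds the valuations at the primes $\ell\neq p$ excluded in \cite{CH} and \cite{Hung}: small primes, primes dividing the level or the discriminant, and Eisenstein primes.
\item In parallel weight two, the existence of a non-vanishing twist of each large conductor is a theorem of Cornut and Vatsal \cite{CV07}. For forms with complex multiplication by $K$, which we exclude, mod $\ell$ non-vanishing is studied on definite quaternion algebras in \cite{BHKO} and \cite{BHTY}.
\end{enumerate}
\end{remark}

A theorem for each fixed $\ell$ leaves open the possibility that every prime divides some non-zero $L$-value of the tower. Our last theorem rules this out.

\begin{thmA}\label{T:C}
Suppose that $F_\fp=\Q_p$. Then the primes $\ell$ with the following property have natural density one: for every finite order character $\nu$ of $\Gamma^-$, the number $\Lalg(\chi_0\nu)$ is either zero or a unit at all primes above $\ell$. It is zero for only finitely many $\nu$.
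\end{thmA}

\begin{remark}
The Bloch--Kato conjecture relates these numbers to the orders of Shafarevich--Tate groups along the tower, which take the place of the class groups in Horie's theorem. We prove statements about $L$-values only. Our constants are not effective, we do not treat root number $-1$, and we do not decide whether infinitely many primes are exceptional in Theorem \ref{T:C}.
\end{remark}

Let us explain the difficulty and the method. By Waldspurger's formula, $\Lalg(\chi_0\nu)$ is essentially the square of a sum over Gross points of a form $\vp$ on a definite quaternion algebra $B$. The form takes values in an algebraic representation $(\rho,W)$ of $B^\x$. Following \cite{Vat03} and \cite{CH}, one reduces to finding a Gross point $x$ at which
\begin{equation}\tag{$*$}\label{star}
\sum_{i=1}^rc_i\pair{\bfv}{\Phi(\tau_ix)}
\end{equation}
is non-zero modulo $\lambda$. Here $\Phi$ is a combination of translates of $\vp$, the vector $\bfv\in W$ is a weight vector, and the $\tau_i$ represent the torsion in the Galois group of the tower. In parallel weight two, $\Phi$ is a function on a finite set which does not depend on $\ell$, and uniformity in $\ell$ is implicit in Vatsal's method. In higher weight, Chida and Hsieh reduce $\pair{\bfv}{\Phi}$ modulo $\lambda$ to a form of weight two whose level is divisible by $\ell$, and use the equidistribution of Gross points at that level. This cannot be done uniformly. Once $\ell$ is large compared with the conductor, the class set of that level has more elements than there are Gross points.

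We impose no level structure at $\ell$. Instead we move $x$ by the powers of an element $\kappa\in K_\fq^\x$, where $\fq$ is an auxiliary split prime. Suppose that $\tau_ix$ is close to $\gamma_ig_i$, with $\gamma_i\in B^\x$ and $g_i$ a fixed adelic point. Then the values of \eqref{star} at $x,\kappa x,\dots,\kappa^{j_0}x$ are \emph{fixed} linear forms in the unknown vectors $\rho(\gamma_i)^{-1}\bfv$. We have no control on the $\gamma_i$, but these vectors lie in a space of finite dimension. Using the mixing of $\kappa$, we choose the $g_i$ so that the linear system can be solved for $\rho(\gamma_1)^{-1}\bfv$. One application of the theorem of Cornut and Vatsal \cite{CV05}, at a fixed level, then gives a B\'ezout identity among the values of \eqref{star}. This identity holds in characteristic zero and so applies to every $\lambda\nmid p$.

The notation is set up in \S\ref{S:1}, and the test vector and the Gross points in \S\ref{S:2}. In \S\ref{S:3} we derive the special value formula, which we need only up to a constant. The new argument is in \S\ref{S:4}, whose main result is Theorem \ref{T:key}. Theorems \ref{T:A}, \ref{T:B} and \ref{T:C} are deduced in \S\ref{S:5}.

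\section{Notation and conventions}\label{S:1}

\subsection{}
We regard $\Qbar$ as a subfield of $\C$ and write $\Zbar$ for its ring of integers. For a $\Z$-module $X$ put $\wh X=X\otimes\wh\Z$, so that $\wh F$ is the ring of finite adeles of $F$. Let $F_+^\x$ be the group of totally positive elements of $F$.

Let $\cO$ be the ring of integers of $F_\fp$, with uniformizer $\varpi$ and residue field of order $q$. Fix an additive character $\psi$ of $F_\fp$ of conductor $\cO$, and put $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Write the maximal order of $K_\fp=K\otimes_FF_\fp$ as $\cO+\cO\theta$, and let $\cO_n=\cO+\varpi^n\cO\theta$ for $n\geq0$.

\subsection{The Galois group of the tower}
Let $T=K^\x/F^\x$, viewed as a torus over $F$. Let $Z_n$ be the image of $\cO_n^\x$ in $T(F_\fp)$. A character has conductor $\fp^n$ at $\fp$ if $n$ is the least integer such that it is trivial on $Z_n$. For $t\geq1$ and $n\geq2t$, the map
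\begin{equation}\label{E:zy}
\cO/\varpi^t\cO\longrightarrow Z_{n-t}/Z_n,\qquad y\longmapsto z_y:=1+\varpi^{n-t}y\theta
\end{equation}
is a group isomorphism. So a character $\chi$ of conductor $\fp^n$ at $\fp$ satisfies
\begin{equation}\label{E:u}
\chi(z_y)=\psi(uy/\varpi^t)\quad\text{for some }u\in(\cO/\varpi^t\cO)^\x.
\end{equation}

Let $T^{(\fp)}$ be the prime-to-$\fp$ part of $T(\wh F)$ and let $T^c$ be its maximal compact subgroup. The quotient $T^{(\fp)}/T^c$ is a free abelian group, with one generator for each prime $v\ne\fp$ which splits in $K$. Put
\[\cG=T(F)\backslash T(\wh F)/T^c.\]
Since $T(F)$ is discrete and cocompact in $T(\wh F)$, the map $Z_0\to\cG$ has finite kernel and cokernel. Hence the torsion subgroup $\Delta$ of $\cG$ is finite, and class field theory identifies $\cG/\Delta$ with $\Gamma^-$. For $n$ large, $Z_n$ is torsion-free, so it embeds in $\cG$ and meets $\Delta$ trivially.

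Fix representatives $\tau_1=1,\tau_2,\dots,\tau_r\in\wh K^\x$ of the elements of $\Delta$.

\begin{lm}\label{L:irr}
For $i\neq j$, the $\fp$-component of $\tau_i\tau_j^{-1}$ does not lie in $K^\x F_\fp^\x$.
\end{lm}
\begin{proof}
Otherwise the class of $\tau_i\tau_j^{-1}$ would lie in the image of $T^{(\fp)}/T^c\to\cG$. This map is injective, because $T(F)\to T(F_\fp)$ is injective. So its image is torsion-free.
\end{proof}

\section{Quaternionic modular forms and Gross points}\label{S:2}

\subsection{The quaternion algebra}
The local root number $\epsilon(\frac12,\pi_{K_v}\otimes\chi_{0,v})$ equals $-1$ at the archimedean places and $+1$ at the places which split in $K$. By \eqref{sgn}, there is a quaternion algebra $B$ over $F$ ramified exactly at the places $v\neq\fp$ where it equals $-1$. This algebra is totally definite and split at $\fp$, and it contains $K$. Fix an embedding $K\subset B$ and an element $J\in B^\x$ with $Ja=\bar aJ$ for all $a\in K$. Let $\N$ be the reduced norm and $B^1$ its kernel.

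By the theorem of Tunnell and Saito \cite{Tun,Sai}, $\pi$ has a Jacquet--Langlands transfer $\pi'=\otimes\pi'_v$ to $B^\x$. Moreover, for each place $v\neq\fp$ which does not split in $K$, the $\chi_{0,v}^{-1}$-eigenspace of $K_v^\x$ in $\pi'_v$ is a line.

\subsection{Modular forms}
Let $(\rho,W)$ be the algebraic representation
\[\bigotimes_\sigma\ \Sym^{k_\sigma-2}\otimes{\det}^{1-k_\sigma/2}\]
of $\mathrm{Res}_{F/\Q}B^\x$. It is trivial on the center and carries a perfect invariant bilinear pairing $\pair{\,}{\,}$. The representation and the pairing are defined over a number field, and $W(\C)\simeq\pi'_\infty$ is irreducible under $B^1(F_\infty)$. Fix a non-zero vector $\bfv\in W(\Qbar)$ on which $K_\infty^\x$ acts by $\chi_{0,\infty}^{-1}$.

Let $\bfM$ be the space of functions $\Phi:\wh B^\x/\wh F^\x\to W(\C)$ which are right invariant under some open subgroup and satisfy
\[\Phi(\gamma g)=\rho(\gamma)\Phi(g)\qquad(\gamma\in B^\x).\]
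The group $\wh B^\x$ acts on $\bfM$ by right translation, and we identify the finite part $\pi'_f$ of $\pi'$ with its unique copy in $\bfM$. The automorphic form corresponding to $w\otimes\Phi\in W(\C)\otimes\pi'_f$ is $g\mapsto\pair{\rho(g_\infty)w}{\Phi(g_f)}$.

We say that a set of algebraic numbers, or of vectors or matrices, has \emph{bounded denominators} if all its entries lie in $M^{-1}\Zbar[1/p]$ for a single integer $M\geq1$.

\begin{lm}\label{L:den}
Let $\gamma$ run through a set of elements of $B^\x$ whose prime-to-$p$ components stay in a compact subset of $\wh B^\x$. Then the matrices $\rho(\gamma)$ have bounded denominators.
\end{lm}
\begin{proof}
The entries of $\rho$ are regular functions with coefficients in a number field $E$. They map the given compact set into a compact set of prime-to-$p$ finite adeles of $E$.
\end{proof}

\subsection{The test vector}\label{SS:test}
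We identify $B_\fp$ with $\End_{F_\fp}(K_\fp)$ in such a way that $K_\fp$ acts by multiplication. The basis $(\bar\theta,1)$ then identifies $B_\fp$ with $M_2(F_\fp)$, and
\[\theta=\pMX{0}{-1}{\theta\bar\theta}{\theta+\bar\theta}.\]
At a prime $v\neq\fp$ which splits in $K$, we identify $B_v$ with $M_2(F_v)$ so that $K_v$ is diagonal, compatibly with a fixed maximal order for almost all $v$. Put $\omega_v(a)=\chi_{0,v}(\diag(a,1))$. Let $\vp=\otimes\vp_v\in\pi'_f$ be a non-zero pure tensor such that
\begin{itemize}
\item[(a)] if $v\neq\fp$ does not split in $K$, then $K_v^\x$ acts on $\vp_v$ by $\chi_{0,v}^{-1}$;
\item[(b)] if $v\neq\fp$ splits in $K$, then $\vp_v$ is a new vector for the twist $\pi_v\otimes\omega_v$;
\item[(c)] $\vp_\fp$ is a new vector of $\pi_\fp$.
\end{itemize}
Almost all $\vp_v$ are spherical, and $T^c$ acts on $\vp$ by $\chi_0^{-1}$. The line $\C\vp$ is cut out, in a finite-dimensional subspace of $\bfM$ defined over $\Qbar$, by eigenvalue conditions with algebraic eigenvalues. We may therefore scale $\vp$ and choose a number field $E_0$ over which $\rho$, the pairing, $\bfv$, the values of $\vp$ and the values of $\chi_0$ on $\wh K^\x$ are all defined.

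Fix $c\geq1$ such that $\vp_\fp$ is invariant under the group $U_0(\varpi^c)$ of matrices in $\GL_2(\cO)$ which are upper triangular modulo $\varpi^c$. We normalize the Kirillov model of $\pi_\fp$ with respect to $\psi$ so that $\vp_\fp$ equals $1$ on $\cO^\x$. It vanishes outside $\cO$. For $t\geq1$ and $u\in(\cO/\varpi^t\cO)^\x$, define
\[\Phi_{t,u}=\sum_{y\in\cO/\varpi^t\cO}\psi(uy/\varpi^t)\,\mathbf n(-y/\varpi^t)\vp\ \in\pi'_f.\]
The $\fp$-component of $\Phi_{t,u}$ has Kirillov function
\begin{equation}\label{E:Kir}
q^t\cdot\mathbf 1_{u+\varpi^t\cO}.
\end{equation}
In particular $\Phi_{t,u}\neq0$.

\subsection{Gross points}
Put $\vs_n=\diag(\varpi^n,1)\in B_\fp^\x$. The Gross points of conductor $\fp^n$ are the points $a\vs_n$ with $a\in\wh K^\x$. For $x,y\in F_\fp$ we have
\[\vs_n^{-1}(x+y\theta)\vs_n=\pMX{x}{-y\varpi^{-n}}{y\varpi^n\theta\bar\theta}{x+y(\theta+\bar\theta)}.\]
Hence $Z_n$ fixes $\vs_n\vp$ when $n\geq c$. Suppose that $t\geq c$ and $n\geq2t$, and let $z_y$ be as in \eqref{E:zy}. Then
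\[\mathbf n(y/\varpi^t)\,\vs_n^{-1}z_y\vs_n=\pMX{1+y^2\varpi^{2n-2t}\theta\bar\theta}{y^2\varpi^{n-2t}(\theta+\bar\theta)}{y\varpi^{2n-t}\theta\bar\theta}{1+y\varpi^{n-t}(\theta+\bar\theta)}\in U_0(\varpi^c),\]
and therefore
\begin{equation}\label{E:unip}
z_y\vs_n\vp=\vs_n\mathbf n(-y/\varpi^t)\vp.
\end{equation}

For $n$ large and $\nu\in\fX_n$, define the toric sum
\[P(\nu)=\sum_{a\in\cG/Z_n}\chi_0\nu(a)\,\pair{\bfv}{\vp(a\vs_n)}\ \in E_0(\nu).\]
By the choice of $\bfv$ and $\vp$, the summand depends only on the class of $a\in\wh K^\x$ in $\cG/Z_n$.

\section{The special value formula}\label{S:3}

Exact formulae for such sums are proved, under various hypotheses, in \cite{CH}, \cite{Hung}, \cite{CST} and \cite{FMP}. We only need to know how the formula depends on $\nu$, and we include the short computation for completeness.

\begin{prop}\label{P:value}
There is a constant $C\in\C^\x$ such that for all large $n$ and all $\nu\in\fX_n$,
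\[\Lalg(\chi_0\nu)=C\,q^{-n}\,\zeta_\nu\,P(\nu)^2,\]
where $\zeta_\nu$ is a root of unity.
\end{prop}

In this section $\chi=\chi_0\nu$. We write $X\sim Y$ if $X$ is the product of $Y$, a root of unity, and a non-zero constant independent of $n$ and $\nu$.

\subsection{Waldspurger's formula}
Let $\phi=\otimes\phi_v$ be the automorphic form corresponding to $\bfv\otimes\vs_n\vp$. Fix invariant bilinear pairings $(\,,\,)_v$ on $\pi'_v$, and put
\[I_v=\frac1{L(\frac12,\pi_{K_v}\otimes\chi_v)}\int_{T(F_v)}(a\phi_v,J\phi_v)_v\,\chi_v(a)\,da.\]
The $\chi^{-1}$-period of $J\phi$ equals the $\chi$-period of $\phi$, because $\phi(aJ)=\phi(\bar a)$. So Waldspurger's formula (\cite[Proposition 7]{Wal}, \cite[Theorem 1.4]{YZZ}) gives
\[\Big(\int_{T(F)\backslash T(\A_F)}\phi(a)\chi(a)\,da\Big)^2\sim L(\tfrac12,\pi_K\otimes\chi)\prod_{v\in S}I_v.\]
Here $S$ is a finite set of places, containing $\fp$ and the archimedean places, outside which all the data are unramified. It does not depend on $\nu$, and neither do the archimedean $L$-factors. Since $\#(\cG/Z_n)\sim q^n$, the integral on the left is $\sim q^{-n}P(\nu)$. Proposition \ref{P:value} therefore follows from the next two lemmas.

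\subsection{Local integrals away from $\fp$}

\begin{lm}
If $v\neq\fp$, then $I_v\sim1$.
\end{lm}
\begin{proof}
Suppose that $v$ does not split in $K$. Then $T(F_v)$ is compact and $\nu_v=1$, so $I_v$ does not depend on $\nu$. The vectors $\phi_v$ and $J\phi_v$ span the eigenspaces for $\chi_v^{-1}$ and $\chi_v$. These are dual to each other, so $I_v\neq0$.

Suppose that $v$ splits, and put $\omega(a)=\chi_v(\diag(a,1))$. This is a twist of $\omega_v$ by an unramified character of finite order. Use the Kirillov model for an additive character of conductor $\cO_{F_v}$, with the pairing $\int\xi_1(a)\xi_2(-a)d^\x a$. Put $Z(\xi,\omega)=\int\xi(a)\omega(a)d^\x a$. This converges absolutely, since $\pi_v$ is unitary and generic. Then
\[I_v\sim\frac{Z(\phi_v,\omega)}{L(\frac12,\pi_v\otimes\omega)}\cdot\frac{Z(J\phi_v,\omega^{-1})}{L(\frac12,\pi_v\otimes\omega^{-1})}.\]
The first factor is a non-zero constant by \S\ref{SS:test}(b). The matrix $J$ is antidiagonal, so by the local functional equation \cite[Theorem 2.18]{JL} the second factor is $\sim\epsilon(\frac12,\pi_v\otimes\omega)$. An unramified twist of finite order changes this epsilon factor by a root of unity.
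\end{proof}

\subsection{The local integral at $\fp$}

\begin{lm}
For $n$ large, $I_\fp\sim q^{-n}$.
\end{lm}
\begin{proof}
For $n$ large, $\chi_\fp$ has conductor $\fp^n$ and the local $L$-factor is $1$. Let $x_j$ be the vertex of the Bruhat--Tits tree given by the lattice $\cO_j=\vs_j\cO_0$ in $K_\fp$. The stabilizer of $x_j$ in $T(F_\fp)$ is $Z_j$. The vector $\phi_\fp=\vs_n\vp_\fp$ is fixed by $F_\fp^\x\vs_nU_0(\varpi^c)\vs_n^{-1}$, which is the stabilizer of the pair $(x_n,x_{n-c})$.

We can write $J=a_0J_0$, where $a_0\in K_\fp^\x$ and $J_0\in\End_{F_\fp}(K_\fp)$ is the conjugation. Since $J_0$ fixes every $x_j$, we have $J\phi_\fp=a_0\phi_\fp$. Also $\chi_\fp(a_0)\sim1$. Hence
\[I_\fp\sim\int_{T(F_\fp)}m(a)\chi_\fp(a)\,da,\qquad m(a):=(a\phi_\fp,\phi_\fp)_\fp.\]

Say that a vertex has level $j$ if its ring of multipliers in $K_\fp$ is $\cO_j$. A vertex of level $j\geq1$ has one neighbour of level $j-1$, and its other neighbours have level $j+1$. Consequently the geodesic between two distinct vertices of level $j\geq1$ leaves each of them through the neighbour of level $j-1$. For $a\notin Z_{n-c}$, the vertices $x_n,x_{n-c},ax_{n-c},ax_n$ thus lie on a geodesic, in this order. The group $\GL_2(F_\fp)$ acts transitively on the oriented geodesics of a given length. So $m(a)$ depends only on the distance from $x_{n-c}$ to $ax_{n-c}$, and $m$ is constant on each coset of $Z_{n-c}$ other than $Z_{n-c}$ itself. These cosets contribute nothing, as $\chi_\fp$ is non-trivial on $Z_{n-c}$.

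By \eqref{E:u}, \eqref{E:unip} and \eqref{E:Kir} with $t=c$, the integral over $Z_{n-c}$ is
\[\vol(Z_n)\cdot(q^c\mathbf 1_{u+\varpi^c\cO},\vp_\fp)_\fp\sim\vol(Z_n)\cdot q^c\vol(1+\varpi^c\cO)\sim q^{-n}.\qedhere\]
\end{proof}

\section{The independence of Gross points in all characteristics}\label{S:4}

Throughout this section, $E\supset E_0$ is a number field and $\Phi\in\pi'_f$ is a non-zero form with values in $W(E)$. Let $c_1=1$ and $c_2,\dots,c_r\in E$, and put
\[S_n(a)=\sum_{i=1}^rc_i\pair{\bfv}{\Phi(\tau_ia\vs_n)}\qquad(a\in\wh K^\x).\]

\begin{thm}\label{T:key}
There are a compact set $\cC\subset\wh K^\x$ and positive integers $n_0$ and $M$ such that for every $n\geq n_0$, the $\Zbar[1/p]$-module generated by $\{S_n(a):a\in\cC\}$ contains $M$.
\end{thm}

\subsection{Simultaneous reduction of Gross points}
We use the following form of the theorem of Cornut and Vatsal, which rests on Ratner's theorem. Put $\xi_n=\varpi^{-\lfloor n/2\rfloor}\vs_n$. The reduced norm of $\xi_n$ depends only on the parity of $n$. Replacing $\vs_n$ by $\xi_n$ does not change $S_n$.

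\begin{prop}\label{P:CV}
Let $b\in\wh K^\x$, let $\delta\in\{0,1\}$ and let $U\subset\wh B^\x$ be an open compact subgroup. Let $g_i\in\wh B^1\tau_ib\xi_\delta$ for $1\leq i\leq r$. Then for every sufficiently large $n\equiv\delta\pmod 2$ there is $a\in b\wh\cO_K^\x$ such that
\[\tau_ia\xi_n\in B^\x g_iU\quad\text{for all }i.\]
\end{prop}
\begin{proof}
By Lemma \ref{L:irr}, the $\tau_i$ are pairwise distinct modulo the $\fp$-rational elements of \cite{CV05}. In this situation \cite[Corollary 2.10]{CV05} (see also \cite[Proposition 5.1]{CH}) gives the following. For all but finitely many $x$ in the image of $bB_\fp^\x$ in $K^\x\backslash\wh B^\x/U$, the image of $\wh\cO_K^\x x$ under
\[y\longmapsto(\tau_iy)_i\in(B^\x\backslash\wh B^\x/U)^r\]
contains the whole fibre through $(\tau_ix)_i$ of the norm map to $(F_+^\x\backslash\wh F^\x/\N(U))^r$.

We may shrink $U$ so that its $\fp$-component lies in $\GL_2(\cO)$. Then the points $b\xi_n$ have distinct images in $K^\x\backslash\wh B^\x/U$, since the lattice $b_\fp\xi_n\cO_0$ has ring of multipliers $\cO_n$. Finally, $\N(g_i)=\N(\tau_ib\xi_n)$ when $n\equiv\delta\pmod2$.
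\end{proof}

The next lemma provides a suitable fibre. It is the only place where we use that $\pi\not\simeq\pi\otimes\eta$.

\begin{lm}\label{L:fibre}
For each $\xi\in\wh B^\x$ there is $b\in\wh K^\x$ such that $\Phi$ is not constant on $\wh B^1b\xi$.
\end{lm}
\begin{proof}
Suppose not. Then $\Phi$ is constant on each coset of $\wh B^1$ contained in $B^\x\wh B^1\wh K^\x\xi$. We have $\N(B^\x)=F_+^\x$, and $F_+^\x\N(\wh K^\x)$ is the kernel of $\eta$ on $\wh F^\x$. So this set is $\{g:\eta(\N g)=\eta(\N\xi)\}$. It follows that
\[\Phi+\eta(\N\xi)\cdot(\eta\circ\N)\Phi\]
is fixed by $\wh B^1$. The subspaces $\pi'_f$ and $\pi'_f\otimes\eta$ of $\bfM$ are irreducible and not isomorphic, so this is a non-zero vector in their direct sum. But $\pi_\fp$ is infinite-dimensional, so neither summand has a non-zero vector fixed by $\SL_2(F_\fp)$.
\end{proof}

\subsection{An auxiliary split prime}
Choose a prime $\fq\nmid p$ of $F$ which splits in $K$, with uniformizer $\varpi_\fq$, and put
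\[\kappa=(\varpi_\fq,\varpi_\fq^{-1})\in K_\fq^\x.\]
It lies in $B_\fq^1\simeq\SL_2(F_\fq)$, and its powers tend to infinity there.

\begin{lm}\label{L:mix}
Let $g\in\wh B^\x$, let $U^1\subset\wh B^1$ be an open subgroup, and let $w\in W(\C)$ be non-zero. Suppose that
\[\pair{w}{\Phi(gu\kappa^j)}=\pair{w}{\Phi(g\kappa^j)}\quad\text{for all }u\in U^1\text{ and }j\geq0.\]
Then $\Phi$ is constant on $\wh B^1g$.
\end{lm}
\begin{proof}
Consider the continuous function
\[\beta(h)=\pair{\rho(h_\infty)w}{\Phi(h_fg)}\]
on the compact space $Y=B^1(F)\backslash B^1(\A_F)$. Put $\kappa'=g\kappa g^{-1}$ and $U'=gU^1g^{-1}$. By hypothesis, $\beta$ is constant on $U'\kappa'^j$ for each $j\geq0$.

Let $\varepsilon>0$. Choose an open neighbourhood $V$ of $1$ in $B^1(F_\infty)$ such that $|\beta(hv)-\beta(h)|<\varepsilon$ for all $h\in Y$ and $v\in V$. Since $V$ commutes with $\wh B^1$, any two values of $\beta$ on $VU'\kappa'^j$ differ by less than $2\varepsilon$.

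By strong approximation \cite[Theorem 7.12]{PR}, $B^1(F)B^1_\fq$ is dense in $B^1(\A_F)$. Hence $B_\fq^1$ acts ergodically on $Y$, and the action is mixing by the theorem of Howe and Moore \cite{HM}. Given two non-empty open subsets of $Y$, the image of $VU'\kappa'^j$ therefore meets both when $j$ is large. So any two values of $\beta$ on $Y$ differ by at most $2\varepsilon$, and $\beta$ is constant.

In particular $\pair{\rho(h_\infty)w}{\Phi(h_fg)-\Phi(g)}=0$ for all $h_\infty\in B^1(F_\infty)$ and $h_f\in\wh B^1$. The vectors $\rho(h_\infty)w$ span $W(\C)$, which proves the lemma.
\end{proof}

\subsection{Separating one Gross point from the others}
For $\mathbf g=(g_i)\in(\wh B^\x)^r$ and $j\geq0$, define a linear form on $W(E)^r$ by
\[\Lambda_j^{\mathbf g}(w_1,\dots,w_r)=\sum_{i=1}^r\pair{w_i}{\Phi(g_i\kappa^j)}.\]

\begin{prop}\label{P:sep}
Let $X_1,\dots,X_r$ be cosets of $\wh B^1$ in $\wh B^\x$, and suppose that $\Phi$ is not constant on $X_1$. Then there are $\mathbf g\in X_1\x\dots\x X_r$, an integer $j_0\geq0$ and vectors $e_0,\dots,e_{j_0}\in W(E)$ such that
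\begin{equation}\label{E:solve}
w_1=\sum_{j=0}^{j_0}\Lambda_j^{\mathbf g}(\mathbf w)\,e_j\quad\text{for all }\mathbf w=(w_i)\in W(E)^r.
\end{equation}
\end{prop}
\begin{proof}
Put $\Rel(\mathbf g)=\bigcap_{j\geq0}\ker\Lambda_j^{\mathbf g}$, and choose $\mathbf g\in\prod X_i$ for which this space has the least possible dimension. As $W(E)^r$ is finite-dimensional, $\Rel(\mathbf g)=\bigcap_{j\leq j_0}\ker\Lambda_j^{\mathbf g}$ for some $j_0$. Let $U^1\subset\wh B^1$ be an open subgroup which fixes the forms $\kappa^j\Phi$ for $0\leq j\leq j_0$.

Let $u\in U^1$ and $\mathbf g'=(g_1u,g_2,\dots,g_r)\in\prod X_i$. Then $\Lambda_j^{\mathbf g'}=\Lambda_j^{\mathbf g}$ for $j\leq j_0$, so $\Rel(\mathbf g')\subset\Rel(\mathbf g)$. By minimality the two spaces are equal. Thus each $\mathbf w\in\Rel(\mathbf g)$ satisfies $\Lambda_j^{\mathbf g'}(\mathbf w)=\Lambda_j^{\mathbf g}(\mathbf w)=0$ for \emph{all} $j\geq0$. Subtracting, we get
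\[\pair{w_1}{\Phi(g_1u\kappa^j)}=\pair{w_1}{\Phi(g_1\kappa^j)}\quad\text{for all }u\in U^1\text{ and }j\geq0.\]
Lemma \ref{L:mix} forces $w_1=0$. So the projection $\mathbf w\mapsto w_1$ vanishes on the kernel of
\[(\Lambda_0^{\mathbf g},\dots,\Lambda_{j_0}^{\mathbf g}):W(E)^r\longrightarrow E^{j_0+1},\]
and hence factors through this map.
\end{proof}

\subsection{Proof of Theorem \ref{T:key}}
It suffices to treat the integers $n$ of one parity $\delta$. By Lemma \ref{L:fibre}, choose $b\in\wh K^\x$ such that $\Phi$ is not constant on $\wh B^1b\xi_\delta$. Apply Proposition \ref{P:sep} to the cosets $X_i=\wh B^1\tau_ib\xi_\delta$ to get $\mathbf g$, $j_0$ and $e_0,\dots,e_{j_0}$. Let $U\subset\wh B^\x$ be an open compact subgroup which fixes $\kappa^j\Phi$ for $0\leq j\leq j_0$, and put
\[\cC=\bigcup_{j=0}^{j_0}b\,\wh\cO_K^\x\kappa^j.\]
None of these objects depends on $n$.

Let $n\equiv\delta\pmod2$ be large. By Proposition \ref{P:CV} there are $a\in b\wh\cO_K^\x$, $\gamma_i\in B^\x$ and $u_i\in U$ with $\tau_ia\xi_n=\gamma_ig_iu_i$. Put $w_i=c_i\rho(\gamma_i)^{-1}\bfv$. Since $\kappa$ commutes with $\xi_n$, we have for $0\leq j\leq j_0$
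\[S_n(a\kappa^j)=\sum_{i=1}^rc_i\pair{\bfv}{\Phi(\gamma_ig_iu_i\kappa^j)}=\Lambda_j^{\mathbf g}(\mathbf w).\]
Substitute this in \eqref{E:solve} and apply $\rho(\gamma_1)$. We obtain
\begin{equation}\label{E:Bezout}
\bfv=\sum_{j=0}^{j_0}S_n(a\kappa^j)\cdot\rho(\gamma_1)e_j.
\end{equation}
Away from $p$, the element $\gamma_1=a\xi_nu_1^{-1}g_1^{-1}$ agrees with an element of the compact set $b\wh\cO_K^\x Ug_1^{-1}$. By Lemma \ref{L:den}, the vectors $\rho(\gamma_1)e_j$ have bounded denominators as $n$ varies. Now read \eqref{E:Bezout} in a coordinate in which $\bfv$ is non-zero, and clear these denominators. We find that a non-zero algebraic number independent of $n$ lies in the $\Zbar[1/p]$-module generated by the $S_n(a\kappa^j)$. Some multiple of it by an algebraic integer is a positive integer $M$. \qed

\section{The non-vanishing of $L$-values modulo varying primes}\label{S:5}

\subsection{Proof of Theorem \ref{T:A}}
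Increasing $t$ divides each coset of $\fX_{\leq n-t}$ into smaller cosets. We may therefore assume that $t\geq c$. Take $n\geq2t$ so large that $\chi_0$ is trivial on $Z_{n-t}$ and that $Z_{n-t}$ embeds in $\cG$ and meets $\Delta$ trivially. Put $H=\Delta Z_{n-t}$. Then $\cG/H$ is a finite $p$-group with character group $\fX_{\leq n-t}$, and the elements $\tau_iz_y$ form a set of representatives of $H/Z_n$.

Let $\nu\in\fX_n$ and $\chi=\chi_0\nu$, and let $u$ be given by \eqref{E:u}. Let $S_n$ be the sum of \S\ref{S:4} formed with
\[\Phi=\Phi_{t,u},\qquad c_i=\chi_0(\tau_i).\]
As in the proof of \cite[Theorem 5.9]{CH}, we group the terms of the toric sum by cosets of $H$. We have $\nu(\tau_i)=1$, so \eqref{E:unip} gives
\[\sum_{h\in H/Z_n}\chi(ah)\pair{\bfv}{\vp(ah\vs_n)}=\chi(a)S_n(a)\qquad(a\in\wh K^\x).\]
Hence for every $\nu'\in\fX_{\leq n-t}$,
\[P(\nu\nu')=\sum_{a\in\cG/H}\nu'(a)\,\chi(a)S_n(a).\]
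The order of $\cG/H$ is invertible in $\Zbar[1/p]$. By Fourier inversion, the $\Zbar[1/p]$-module $\mathfrak a_\nu$ generated by the numbers $P(\nu\nu')$ contains $\chi_0(a)S_n(a)$ for every $a\in\wh K^\x$.

Only finitely many forms $\Phi_{t,u}$ occur as $n$ and $\nu$ vary. Each is non-zero and has values in a number field, so Theorem \ref{T:key} applies to each of them. On a compact subset of $\wh K^\x$, the character $\chi_0$ takes finitely many values. So there is a positive integer which lies in $\mathfrak a_\nu$ for all large $n$ and all $\nu\in\fX_n$.

In the other direction, we claim that the numbers $P(\nu)$ have bounded denominators. Choose a compact subset $\cC_0\subset\wh K^\x$ which maps onto $\cG$, and an open compact subgroup $U_0\subset\wh B^\x$ which fixes $\vp$. For $a\in\cC_0$ write $a\vs_n=\gamma gu_0$, where $\gamma\in B^\x$, $u_0\in U_0$, and $g$ belongs to a fixed finite set of representatives of $B^\x\backslash\wh B^\x/U_0$. Then $\vp(a\vs_n)=\rho(\gamma)\vp(g)$, and the claim follows from Lemma \ref{L:den}.

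We have shown that there is an integer $M_1\geq1$ such that
\begin{equation}\label{E:gcd}
-\ord_\lambda M_1\leq\min_{\nu'\in\fX_{\leq n-t}}\ord_\lambda P(\nu\nu')\leq\ord_\lambda M_1
\end{equation}
for all large $n$, all $\nu\in\fX_n$ and all $\lambda\nmid p$. In particular some $P(\nu\nu')$ is non-zero, so the constant $C$ of Proposition \ref{P:value} is algebraic. That proposition now gives
\begin{equation}\label{E:LP}
\ord_\lambda\Lalg(\chi_0\nu)=\ord_\lambda C+2\ord_\lambda P(\nu)\qquad(\lambda\nmid p)
\end{equation}
for all large $n$ and all $\nu\in\fX_n$. The theorem follows from \eqref{E:gcd} and \eqref{E:LP}. \qed

\subsection{Proof of Theorem \ref{T:B}}
We use Galois conjugation, following Washington \cite{Was} and Sinnott \cite{Sin}. Now $\Gamma^-\simeq\Z_p$. For fixed $t$ and large $n$, a character $\nu\in\fX_n$ generates the cyclic group $\fX_{\leq n}$, in which $\fX_{\leq n-t}$ has index $p^t$. Therefore
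\begin{equation}\label{E:orbit}
\nu\,\fX_{\leq n-t}=\{\nu^h:h\in1+p^t\Z_p\}.
\end{equation}
If $\sigma\in\Gal(\Qbar/E_0)$ has cyclotomic character $h\in\Z_p^\x$, then $\sigma(P(\nu))=P(\nu^h)$.

Choose $t\geq c$ such that the image of $\Gal(\Qbar/E_0)$ in $\Z_p^\x$ contains $1+p^t\Z_p$. By \eqref{E:orbit}, the numbers $P(\nu\nu')$ in \eqref{E:gcd} are all conjugates of $P(\nu)$. So for large $n$ we have $P(\nu)\neq0$, and for every $\ell\nmid pM_1$ the number $P(\nu)$ is a unit at some prime above $\ell$. With \eqref{E:LP}, this proves (2) and the non-vanishing in (1).

For the rest of (1), take $t=\max\{c,s+[E_0:\Q]\}$. Let $\lambda$ lie above a prime $\ell\neq p$ with $e(\ell)\leq s$. The image in $\Z_p^\x$ of the decomposition group of $\lambda$ in $\Gal(\Qbar/E_0)$ is closed, and contains $\ell^d$ for some $1\leq d\leq[E_0:\Q]$. The integer $\ell^{2(p-1)}$ is congruent to $1$ modulo $p$, and modulo $8$ if $p=2$. Hence
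\[\ord_p(\ell^{2(p-1)d}-1)=e(\ell)+\ord_pd\leq t,\]
and the image contains $1+p^t\Z_p$. The decomposition group preserves $\ord_\lambda$. So by \eqref{E:orbit} all the numbers $P(\nu\nu')$ in \eqref{E:gcd} have the same valuation at $\lambda$, and
\[|\ord_\lambda P(\nu)|\leq\ord_\lambda M_1.\]
The integer $t$ depends on $s$ but not on $\lambda$, and so do $M_1$ and the lower bound for $n$. We conclude by \eqref{E:LP}. \qed

\subsection{Proof of Theorem \ref{T:C}}
The last assertion is contained in Theorem \ref{T:B}, since each $\fX_n$ is finite. Let $\mathcal E$ be the set of primes $\ell\neq p$ for which some non-zero $\Lalg(\chi_0\nu)$ fails to be a unit at some prime above $\ell$.

Fix $s\geq1$, and let $n_0$ and $M$ be as in Theorem \ref{T:B}(1). Let $\ell\in\mathcal E$ with $e(\ell)\leq s$. Then either $\ell$ divides $M$, or $\ell$ lies below a prime occurring in one of the finitely many non-zero algebraic numbers $\Lalg(\chi_0\nu)$ with $\nu\in\fX_{\leq n_0}$. So all but finitely many $\ell\in\mathcal E$ satisfy
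\[\ell^{2(p-1)}\equiv1\pmod{p^{s+1}}.\]
By the prime number theorem for arithmetic progressions, the primes satisfying this congruence have natural density at most $4p^{-s}$. As $s$ is arbitrary, $\mathcal E$ has density zero. \qed

\end{document}
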